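\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\baues}{\mathcal B}
\newcommand{\level}[2]{#1^{(#2)}}
\newcommand{\polygon}{\mathbf P_n}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\coh}{coh}

\title{Hypersimplicial subdivisions of polygons, by counting angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be the projection taking the standard basis of $\R^n$ to the vertices of a convex $n$-gon. Olarte and Santos solved Postnikov's Baues problem for the $\pi$-induced subdivisions of a hypersimplex, building on the theorem that these subdivisions lift to zonotopal tilings. We give a short proof that needs neither that theorem, nor plabic graphs, nor separation. From a linear equation for subdivisions and a count of the angles around a vertex we obtain that:
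\begin{itemize}
\item At every level, the poset of nontrivial hypersimplicial subdivisions deformation retracts onto the $(n-4)$-sphere of coherent ones.
\item As a by-product, every hypersimplicial subdivision lifts, and the Baues question for three-dimensional cyclic zonotopes has a positive answer.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about hypersimplicial subdivisions of polygons, which are the following objects. Let $\polygon=\{a_1,\dots,a_n\}\subset\R^2$ be the vertex set of a convex polygon, labelled counterclockwise, with $n\ge4$. Let $\pi:\R^n\to\R^3$ be the linear map $e_i\mapsto(a_i,1)$. For each $k\in[n-1]$ it sends the hypersimplex
\[
\level{\Delta_n}k:=[0,1]^n\cap\{x_1+\dots+x_n=k\}
\]
to a polygon at height $k$. A \emph{hypersimplicial subdivision of level $k$} is a $\pi$-induced subdivision of this polygon in the sense of \cite{BS}, so its cells come from faces of $\level{\Delta_n}k$. The nontrivial ones form a poset $\level\baues k$ under refinement, and the coherent ones form a subposet $\level{\baues_{\coh}}k$. Precise definitions are in \Cref{sec:prelim}.

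Interest in these posets comes from the positive Grassmannian. Their minimal elements are dual to reduced plabic graphs \cite{Gal,OPS}, and Postnikov \cite[Theorem 11.1]{Pos} extended this duality to all subdivisions by introducing Grassmannian graphs. He also posed the generalized Baues problem for them, and more generally for cyclic polytopes \cite[Problem 10.3]{Pos}. The case $k=1$ had been solved in every dimension by Rambau and Santos \cite{RS}. For polygons, Balitskiy and Wellman \cite{BW} treated simple connectivity, and Olarte and Santos gave the complete answer. Our purpose is to give a simpler proof of their result:

\begin{theorem}[{\cite[Theorem 1.1]{OS}}]
\label{thm:main}
For every convex $n$-gon and every $k\in[n-1]$, the inclusion $\level{\baues_{\coh}}k\hookrightarrow\level\baues k$ is a homotopy equivalence. Hence $\level\baues k$ deformation retracts onto $\level{\baues_{\coh}}k$, which is an $(n-4)$-sphere.
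\end{theorem}

The proof in \cite{OS} compares consecutive levels through a poset made of pieces of zonotopal tilings. To define the comparison maps one must know that every hypersimplicial subdivision \emph{lifts}, that is, is a slice of a zonotopal tiling. This is a theorem of Galashin \cite{Gal} for fine subdivisions, which rests on the theory of plabic graphs and weak separation \cite{OPS}, and of Balitskiy and Wellman \cite{BW} in general. The fibers of the maps are then studied with a theory of separated tiles, developed using oriented matroids and the Bohne--Dress Theorem, and the two hypotheses of a lemma of Babson \cite{Bab} are checked by separate arguments.

From \cite[Section 6]{OS} we take the plan of moving one level at a time, the \emph{holes} that give the coarsest way of moving up, and the comparison of coherent subdivisions through their fans. The machinery just listed is replaced by three observations:
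\begin{enumerate}
\item Being a subdivision is a linear condition: the boundaries of the cells must add up to the boundary of the whole (\Cref{lemma:boundary}).
\item When a subdivision is moved up one level, the error in this equation is a sum of cycles, one for each vertex. By the inscribed angle theorem, each nonzero cycle bounds a convex polygon (\Cref{lemma:holes}).
\item The same statement, applied inside each cell of a coarser subdivision, contracts the fibers in Quillen's fiber lemma (\Cref{prop:forget}).
\end{enumerate}
Besides Quillen's lemma, we quote only the description of coherent subdivisions by Billera and Sturmfels. The lifting theorem, which was the starting point in \cite{OS}, is now a consequence. So is the three-dimensional case of a theorem of Sturmfels and Ziegler.

\begin{theorem}[\cite{Gal,BW,SZ}]
\label{thm:lifting}
Every hypersimplicial subdivision of $\polygon$ is a slice of a zonotopal tiling of $Z(\polygon):=\pi([0,1]^n)$. The poset of nontrivial zonotopal tilings of $Z(\polygon)$ deformation retracts onto its subposet of coherent tilings.
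\end{theorem}

The passage between consecutive levels has appeared in several other forms: the UP and DOWN operations of \cite{Gal,BW}, the blow-up of coherent triangulations of Karpman and Kodama \cite{KK}, and the aging function of Edelsbrunner et al.\ \cite{EGGHS}. \Cref{lemma:boundary} is a labelled version of the standard characterization of subdivisions by matching facets; see \cite[Chapter 4]{DRS}. The cyclic ordering behind \Cref{lemma:holes} is familiar for the strands around a face of a reduced plabic graph. The point here is that it can be read directly from the angles.

\Cref{sec:prelim} fixes notation and states the results that we quote. \Cref{sec:holes} contains the two geometric lemmas, and \Cref{sec:baues} deduces \Cref{thm:main} from them. \Cref{sec:lifting}, which is not needed for \Cref{thm:main}, proves \Cref{thm:lifting}.

\section{Preliminaries and notation}
\label{sec:prelim}

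\subsection{Fiber polytopes}
General references are \cite{BS}, \cite{Rei} and \cite[Lecture 9]{Zie}. We describe subdivisions by their maximal cells. Let $Q\subset\R^n$ be a polytope. A ($\pi$-induced) \emph{subdivision} of $Q$ is a set $S$ of faces of $Q$, called \emph{cells}, whose images have dimension $\dim\pi(Q)$ and satisfy:
\begin{enumerate}
\item[(i)] They cover $\pi(Q)$.
\item[(ii)] For all $F,F'\in S$, the set $C=\pi(F)\cap\pi(F')$ is a possibly empty face of both $\pi(F)$ and $\pi(F')$, and $F\cap\pi^{-1}(C)=F'\cap\pi^{-1}(C)$.
\end{enumerate}
We say that $S$ \emph{refines} $T$, and write $S\le T$, if each cell of $S$ lies in a cell of $T$. The coarsest subdivision $\{Q\}$ is called \emph{trivial}.

Each $w\in\R^n$ defines a \emph{coherent} subdivision. Its cells are those faces of $Q$ with full-dimensional image that are the set of minimizers of
\[
x\mapsto \sum_i\big(w_i-f(a_i)\big)x_i
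\]
for some affine function $f:\R^2\to\R$. It depends only on the class of $w$ in the quotient $W\cong\R^{n-3}$ of $\R^n$ by the vectors $(f(a_1),\dots,f(a_n))$.

\begin{theorem}[Billera and Sturmfels \cite{BS}]
\label{thm:BS}
The sets of $w\in W$ defining the same coherent subdivision of $\level{\Delta_n}k$ are the relative interiors of the cones of a complete pointed fan $\Sigma_k$, the normal fan of the fiber polytope. This identifies $\level{\baues_{\coh}}k$ with the poset of nonzero cones of $\Sigma_k$ under reverse inclusion.
\end{theorem}

\subsection{The Baues problem}
Topological statements about a finite poset refer to its order complex. For example, $\level{\baues_{\coh}}k$ is an $(n-4)$-sphere by \Cref{thm:BS}. The Baues problem asks whether its inclusion into $\level\baues k$ is a homotopy equivalence. If so, it is a deformation retract of $\level\baues k$, because it is a subcomplex. Our only topological tool is the following.

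\begin{lemma}[Quillen {\cite[1.3 and 1.6]{Qui}}]
\label{lemma:quillen}
Let $g,h:\mathcal P\to\mathcal Q$ be order-preserving maps of finite posets.
\begin{enumerate}
\item If $g(x)\le h(x)$ for all $x$, then $g$ and $h$ are homotopic.
\item If $g^{-1}(\mathcal Q_{\ge y})$ is contractible for all $y\in\mathcal Q$, then $g$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\subsection{Tiles and corners}
\label{sec:tiles}
We identify subsets of $[n]$ with vertices of the cube $[0,1]^n$, and write $[X,Y]$ for the face whose vertices are the sets between $X$ and $Y$. We call this face a \emph{tile} if $|Y\setminus X|\ge3$. As in \cite{OS}, it \emph{covers level $k$} if $|X|<k<|Y|$. The map
\[
F\mapsto\level Fk:=F\cap\level{\Delta_n}k
\]
is an isomorphism from the poset of tiles covering level $k$ to the poset of faces of $\level{\Delta_n}k$ of dimension at least two. So we regard subdivisions as sets of tiles.

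Let $F=[X,Y]$ cover level $k$. Since no three of the $a_i$ are collinear, every face of $\level{\Delta_n}k$ of dimension at least two projects to a polygon, and every edge projects to a segment. We call $\pi(\level Fk)$ the \emph{polygon of $F$} at level $k$. The part of $\level Fk$ over a side of this polygon is a single edge. We call these edges the \emph{sides} of $F$, and their endpoints the \emph{corners} of $F$, at level $k$.

Order $D=Y\setminus X$ cyclically. To maximize a linear function on the polygon of $F$, one adds to $X$ the $k-|X|$ elements $i\in D$ for which its value at $a_i$ is largest. The subsets of $D$ cut out by half-planes are the arcs (cyclic intervals) of $D$. Hence the corners are the sets
\[
V=X\cup I,\qquad I\text{ an arc of $D$ with $k-|X|$ elements},
\]
and sliding $I$ counterclockwise visits them in counterclockwise order. To the corner $V$ of $F$ we attach four elements:
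\[
\begin{array}{ll}
p,\ p' & \text{are the first and last elements of the arc } I,\\
q,\ q' & \text{are the first and last elements of the arc } D\setminus I.
\end{array}
\]
The next corner is $(V\setminus p)\cup q$ and the previous one is $(V\setminus p')\cup q'$. Thus the angle of the polygon at $V$ runs counterclockwise from the direction $a_q-a_p$ to the direction $a_{q'}-a_{p'}$.

\section{Boundaries and holes}
\label{sec:holes}

We work with integer $1$-chains in the graphs of the hypersimplices. For $p,q\notin B$, let $(B;p,q)$ denote the edge directed from $B\cup p$ to $B\cup q$, with the conventions $(B;q,p)=-(B;p,q)$ and $(B;q,q)=0$. The edge determines its \emph{base} $B$, which is the intersection of its endpoints.

\begin{definition}
If a tile $F$ covers level $k$, its \emph{boundary} $\partial_kF$ is the sum of its sides at level $k$, directed counterclockwise. Otherwise $\partial_kF:=0$.
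\end{definition}

We need two formulas for boundaries at level $k+1$. If $F$ covers level $k$, then
\begin{equation}
\label{eq:up}
\partial_{k+1}F=\sum_{V}(V;q',q),
\end{equation}
where $V$ runs over the corners of $F$ at level $k$ and $q,q'$ are the elements attached to $V$. Indeed, if $F$ covers level $k+1$ then its corners there are the sets $V\cup q'$, and $V\cup q'$ is followed by $V\cup q$. If it does not, then $q=q'$ at every corner.

The other tiles covering level $k+1$ are those of the form $[V,V\cup H]$ with $|V|=k$ and $H\subseteq[n]\setminus V$. The polygon of such a tile is $\conv\{a_i:i\in H\}$ translated by $\pi(V)$. Writing $q^+$ for the cyclic successor of $q$ in $H$, we have
\begin{equation}
\label{eq:new}
\partial_{k+1}[V,V\cup H]=\sum_{q\in H}(V;q,q^+).
\end{equation}
Observe that the right-hand side vanishes if $|H|\le2$.

\begin{lemma}
\label{lemma:boundary}
Let $G$ be a tile covering level $k$ and let $S$ be a set of tiles that lie in $G$ and cover level $k$. Then $S$ is a subdivision of $\level Gk$ if and only if
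\[
\sum_{F\in S}\partial_kF=\partial_kG.
\]
\end{lemma}

\begin{proof}
In a subdivision, each interior side belongs to two cells, which direct it oppositely. The remaining sides are the sides of $G$, each occurring once. This gives the equation.

Conversely, assume the equation. Comparing winding numbers around a generic point shows that the polygons of $S$ cover the polygon of $G$ and have disjoint interiors. To check (ii), let $F,F'\in S$ have polygons with nonempty intersection $C$, and let $z$ be in the relative interior of $C$. Take a disc around $z$ that meets only those polygons and sides that contain $z$. Inside it, join the interiors of the polygons of $F$ and $F'$ by a generic segment.

Whenever the segment leaves a polygon, it crosses a side that is not a side of $G$. This side must cancel against a side of another tile of $S$, whose polygon is then the one that the segment enters. So $F$ and $F'$ are linked by a sequence of tiles in which consecutive ones share a side whose image contains $z$. Along the sequence, the smallest face of the polygon containing $z$ does not change, and neither does the part of the cell over that face. This common face is contained in $C$, and it contains $C$ by the choice of $z$.
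\end{proof}

In particular, which sets of tiles are subdivisions depends only on the cyclic order of the $a_i$.

\begin{definition}
Let $S$ be a subdivision of $\level Gk$ and let $V$ be a vertex of $S$, that is, a corner of one of its cells. Let $H_V$ be the set of elements outside $V$ that belong to some vertex joined to $V$ by a side of a cell. If $|H_V|\ge3$, we call the tile $[V,V\cup H_V]\subseteq G$ a \emph{hole} of $S$.
\end{definition}

\begin{lemma}
\label{lemma:holes}
Let $G$ be a tile covering level $k\le n-2$ and let $S$ be a subdivision of $\level Gk$. Then
\[
\partial_{k+1}G-\sum_{F\in S}\partial_{k+1}F=\sum_{E\text{ a hole of }S}\partial_{k+1}E.
\]
\end{lemma}

\begin{proof}
By \Cref{lemma:boundary} we may assume that the $a_i$ lie on a circle. By \eqref{eq:up} and \eqref{eq:new}, the base of every edge that occurs is a vertex of $S$. Fix such a vertex $V$ and compare the edges with base $V$.

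List the $m$ cells at $V$ counterclockwise, so that the $i$-th one lies between the sides leading to $(V\setminus p_{i-1})\cup q_{i-1}$ and to $(V\setminus p_i)\cup q_i$. Then $H_V=\{q_0,\dots,q_m\}$, and the elements $p,p',q,q'$ attached to $V$ in the $i$-th cell are $p_{i-1},p_i,q_{i-1},q_i$. If $V$ is an interior vertex then $(p_m,q_m)=(p_0,q_0)$. Otherwise $V$ is a corner of $G$, with attached elements $p_0,p_m,q_0,q_m$. In both cases, \eqref{eq:up} shows that the edges with base $V$ on the left-hand side add up to
\[
(V;q_0,q_1)+\dots+(V;q_{m-1},q_m)+(V;q_m,q_0).
\]
By \eqref{eq:new}, it is enough to show that $q_0,\dots,q_m$ advance counterclockwise by at most one full turn in total.

Let the two ends of a chord move counterclockwise along the circle. During the $i$-th step its tail moves from $a_{p_{i-1}}$ to $a_{p_i}$ and its head from $a_{q_{i-1}}$ to $a_{q_i}$. These two arcs are disjoint by \Cref{sec:tiles}, so the ends never meet. By the inscribed angle theorem the chord rotates by half the sum of the two arcs, and this rotation is the angle of the $i$-th polygon at $V$. Thus, if the tail and the head travel total arcs $\alpha$ and $\beta$, then
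\[
\tfrac12(\alpha+\beta)=\text{the sum of the angles at $V$}.
\]
At a corner of $G$ this sum is less than $180^\circ$, so $\beta<360^\circ$. At an interior vertex it equals $360^\circ$. In that case both ends return to their initial positions without meeting, so they make the same number of turns, and $\alpha=\beta=360^\circ$.
\end{proof}

\begin{example}
Consider the non-coherent subdivision of level $2$ of the hexagon given in \cite[Section 2]{OS}. Its cells around the interior vertex $V=13$ are
\[
[\emptyset,123],\quad[3,1235],\quad[\emptyset,135],\quad[1,1356],\quad[1,1236].
\]
The neighbors of $V$ are $12,23,35,15,16$, so the chord $(p_i,q_i)$ takes the positions
\[
(3,2),\ (1,2),\ (1,5),\ (3,5),\ (3,6),\ (3,2).
\]
Its head goes once around the circle, through $2$, $5$ and $6$. The hole at $V$ is $[13,12356]$.
\end{example}

\section{Baues posets for ranges of levels}
\label{sec:baues}

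In this section we subdivide several levels at once, and show that forgetting the highest or the lowest of them does not change the homotopy type. A \emph{range} is a nonempty set of consecutive elements of $[n-1]$.

\begin{definition}
Let $J$ be a range and $G$ a tile. A \emph{$J$-subdivision} of $G$ is a set $S$ of tiles lying in $G$, each covering some level in $J$, such that
\[
\sum_{F\in S}\partial_jF=\partial_jG\qquad\text{for all }j\in J.
\]
As before, $S\le T$ means that each tile of $S$ lies in a tile of $T$. We denote by $\baues^J$ the poset of $J$-subdivisions of the cube $[\emptyset,[n]]$, other than the trivial one.
\end{definition}

By \Cref{lemma:boundary}, the equations say that for each level $j\in J$ covered by $G$, the tiles of $S$ covering level $j$ form a subdivision of $\level Gj$. In particular $\baues^{\{k\}}=\level\baues k$. If $J\subseteq K$ are ranges and $T$ is a $K$-subdivision, we write $T^J$ for the set of its tiles that cover some level in $J$. This gives an order-preserving \emph{restriction map} $\baues^K\to\baues^J$. We also write $S|_G$ for the set of tiles of $S$ that lie in $G$.

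\begin{lemma}
\label{lemma:product}
Let $T\in\baues^J$. The refinements $S$ of $T$ are exactly the sets obtained by replacing each $G\in T$ with an arbitrary $J$-subdivision of $G$, namely $S|_G$.
\end{lemma}

\begin{proof}
A tile covering a level $j\in J$ lies in at most one tile of $T$, since the polygons of $T$ at level $j$ have disjoint interiors. So $J$-subdivisions of the tiles of $T$ are disjoint, and adding their equations shows that their union is a $J$-subdivision. Conversely, let $S\le T$ and let $G\in T$ cover $j\in J$. A polygon of $S$ at level $j$ that meets the interior of the polygon of $G$ must come from $S|_G$. So these polygons cover that of $G$, and they inherit (ii) from $S$.
\end{proof}

\begin{proposition}
\label{prop:coarsest}
Let $J$ be a range with highest level $k\le n-2$ and let $K=J\cup\{k+1\}$. Let $S$ be a $J$-subdivision of a tile $G$. Then there is a $K$-subdivision $\widehat S$ of $G$ such that $\widehat S^J=S$ and every $K$-subdivision $T$ of $G$ with $T^J=S$ refines $\widehat S$.
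\end{proposition}

\begin{proof}
If $G$ does not cover level $k+1$, take $\widehat S=S$. If it covers $k+1$ but not $k$, then $S$ is empty and we take $\widehat S=\{G\}$. So assume that $G$ covers both.

A $K$-subdivision $T$ with $T^J=S$ consists of $S$ and some \emph{new} tiles $[V,Y]\subseteq G$ with $|V|=k$, subject only to the equation at level $k+1$. Every tile of $S$ that covers level $k+1$ also covers level $k$. Hence, by \Cref{lemma:holes}, that equation reads
\[
\sum_{F\text{ new}}\partial_{k+1}F=\sum_{E\text{ a hole of }S^{\{k\}}}\partial_{k+1}E.
\]
The holes themselves are a solution, and we let $\widehat S$ consist of $S$ and the holes.

In an arbitrary solution, separate the edges according to their base. By \eqref{eq:new}, the boundaries of the new tiles $[V,Y]$ with a given $V$ add up to the boundary of the hole at $V$, or to zero if there is no such hole. Comparing winding numbers, in the second case there are no such tiles, and in the first case their polygons lie in the polygon of the hole. As the $a_i$ are in convex position, this gives $Y\setminus V\subseteq H_V$. Thus $T\le\widehat S$.
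\end{proof}

\begin{proposition}
\label{prop:forget}
For all ranges $J\subseteq K$, the restriction map $\baues^K\to\baues^J$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
It suffices to forget one level at a time. The map $x\mapsto(1,\dots,1)-x$ permutes the tiles, exchanges levels $j$ and $n-j$, and induces a central symmetry of $\R^3$, so it preserves subdivisions. Hence we may assume that the forgotten level is the highest one, as in \Cref{prop:coarsest}.

Fix $S\in\baues^J$ and let $\mathcal P=\{T\in\baues^K:T^J\ge S\}$, which contains $\widehat S$. Let $T\in\mathcal P$. For each $G\in T$, the set $S|_G$ is a $J$-subdivision of $G$: this is \Cref{lemma:product} if $G\in T^J$, and otherwise $S|_G$ is empty and there is nothing to check. Apply \Cref{prop:coarsest} inside each $G$ and put
\[
\mu(T):=\bigcup_{G\in T}\widehat{S|_G}.
\]
By \Cref{lemma:product}, $\mu(T)$ is the coarsest of all refinements of $T$ that restrict to $S$. This description shows that $\mu:\mathcal P\to\mathcal P$ is order-preserving and that
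\[
T\ \ge\ \mu(T)\ \le\ \widehat S\qquad\text{for all }T\in\mathcal P.
\]
By \Cref{lemma:quillen}(1) the identity of $\mathcal P$ is homotopic to a constant map, and \Cref{lemma:quillen}(2) finishes the proof.
\end{proof}

It remains to keep track of the coherent subdivisions.

\begin{proof}[Proof of \Cref{thm:main}]
For $w\in W$, let $S(w)$ be the set of all tiles of the form
\[
\big[\,\{i:w_i<f(a_i)\},\ \{i:w_i\le f(a_i)\}\,\big],\qquad f:\R^2\to\R\text{ affine}.
\]
Those that cover level $k$ are exactly the cells of the coherent subdivision of $\level{\Delta_n}k$ defined by $w$. Indeed, adding a constant to $f$ does not change the minimizing face of $\level{\Delta_n}k$, so we can assume that the $k$-th smallest of the numbers $w_i-f(a_i)$ is zero. The minimizing face is then the slice of the displayed face of the cube.

Let $\Sigma$ be the common refinement of the fans $\Sigma_1,\dots,\Sigma_{n-1}$, and let $\mathcal L$ be the poset of its nonzero cones under reverse inclusion. By \Cref{thm:BS}, evaluating $S(w)$ at a relative interior point of each cone gives an order-preserving map $c:\mathcal L\to\baues^{[n-1]}$. For every $k$ it fits in a commutative square
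\[
\begin{tikzcd}[column sep=large]
\mathcal L \arrow[r,"c"] \arrow[d,"c_k"'] & \baues^{[n-1]} \arrow[d,"r_k"]\\
\level{\baues_{\coh}}k \arrow[r,hook,"i_k"] & \level\baues k
\end{tikzcd}
\]
where $r_k$ is restriction and $c_k$ sends a cone to the smallest cone of $\Sigma_k$ containing it.

The map $r_k$ is a homotopy equivalence by \Cref{prop:forget}. So is $c_k$, by \Cref{lemma:quillen}(2): the nonzero cones of $\Sigma$ inside a given nonzero cone of $\Sigma_k$ form the face poset of a subdivided polytope, which is contractible. Therefore $i_k$ is a homotopy equivalence if and only if $c$ is, and this condition does not depend on $k$.

Finally, $i_1$ is the identity. A subdivision of level $1$ is a dissection of the $n$-gon by non-crossing diagonals. If these lie on the lines $\ell_1=0,\dots,\ell_s=0$, then it is the coherent subdivision defined by $w_i=|\ell_1(a_i)|+\dots+|\ell_s(a_i)|$.
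\end{proof}

\section{Lifting subdivisions}
\label{sec:lifting}

A \emph{zonotopal tiling} of $Z(\polygon)$ is a $\pi$-induced subdivision of the cube $[0,1]^n$. We have been working with these tilings under another name.

\begin{lemma}
\label{lemma:zonotopal}
The zonotopal tilings of $Z(\polygon)$ are the $[n-1]$-subdivisions of the cube.
\end{lemma}

\begin{proof}
The faces of the cube with three-dimensional image are the tiles. For a tile $F=[X,Y]$, the zonotope $\pi(F)$ has one facet for each ordered pair $(p,q)$ of distinct elements of $Y\setminus X$. Over it lies the square $[B,B\cup\{p,q\}]$, where $B$ consists of $X$ and the elements of $Y\setminus X$ strictly between $p$ and $q$, counterclockwise. Its outer normal depends only on $(p,q)$, and is reversed when $p$ and $q$ are exchanged.

The triples $(B;p,q)$ arising in this way are exactly the terms of $\sum_k\partial_kF$. So the $n-1$ equations together say that the oriented boundary squares of the tiles add up to those of the cube. The proof of \Cref{lemma:boundary} now applies unchanged, with zonotopes, facets and squares in place of polygons, sides and edges.
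\end{proof}

\begin{proof}[Proof of \Cref{thm:lifting}]
By \Cref{prop:coarsest} and its mirror image, a subdivision of level $k$ can be extended, one level at a time, to an $[n-1]$-subdivision. By \Cref{lemma:zonotopal} this is a zonotopal tiling with the required slice.

The coherent zonotopal tiling defined by $w$ is $S(w)$, so $c$ identifies $\mathcal L$ with the poset of nontrivial coherent tilings. We saw in the proof of \Cref{thm:main} that $c$ is a homotopy equivalence.
\end{proof}

\end{document}
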